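\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\red}{/\mkern-5mu/}
\renewcommand{\d}{\mathrm d}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
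\newcommand{\kk}{\mathfrak k}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[Integrability of Singular Hamiltonian Quotients]{Integrability of Singular Hamiltonian Quotients of Dirac Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected Lie group $G$ act properly, with moment map $\mu$, on an integrable Poisson manifold, or on an integrable Dirac manifold whose null directions meet the orbits trivially. The action need not be free. We give a necessary and sufficient condition for a clean orbit type piece of $\mu^{-1}(c)/G_c$ to be integrable, correcting and extending a theorem of Brahic and Fernandes. If $\pi_1(G_c)$ has finite image in $\pi_1(G)$, we show that all pieces are automatically smooth and integrable and that, in the Poisson case, they form a stratification. For every other pair $(G,c)$, both smoothness and integrability can fail.
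\end{abstract}

\maketitle

\section{Introduction}

Let $(M,L)$ be a Dirac manifold on which a connected Lie group $G$ acts properly, with an equivariant map $\mu:M\to\g^*$ such that
\[ \psi(\xi):=(\xi_M,\d\mu_\xi)\in\Gamma(L),\quad \forall\xi\in\g. \]
We call $(M,L,G,\mu)$ a \textbf{proper Hamiltonian $G$-space}. If $L$ is integrable, one would like to know whether the quotients $M\red_cG:=\mu^{-1}(c)/G_c$ are integrable as well. This can fail already for free circle actions, and Brahic and Fernandes traced the failure to the fundamental group of $G$. The map $\psi$ integrates to a morphism $\tilde\Psi:\tilde G\ltimes M\to\G(L)$ into the Weinstein groupoid, where $\tilde G$ is the universal cover of $G$, and their \textbf{$G$-monodromy groups} form the bundle
\[ \Mt:=\tilde\Psi(\pi_1(G)\times M)\subset\G(L). \]
Call $\mu$ \textbf{regular} at $c$ if $c$ is a regular value of its restriction to each presymplectic leaf. Their result is:

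\begin{thm}[\cite{BF1}]\label{thm:BF}
Suppose that $L$ is integrable, that the action is proper and free, and that $\mu$ is regular at every value. If $\Mt|_{\mu^{-1}(0)}\subset\G(L)$ is an embedded Lie subgroupoid, then $M\red_0G$ is integrable.
\end{thm}

In \cite[Theorem 1.4]{BF1} this condition is also stated to be necessary, and a proof is sketched under an additional assumption. Without that assumption the statement is false, as we show in Example \ref{ex:counter}. Our main purpose, however, is to remove freeness and regularity.

For symplectic manifolds, the theorem of Sjamaar and Lerman \cite{SL,BL} stratifies $M\red_cG$ by orbit types. For Poisson manifolds no such theorem can hold in general: any Casimir function is a moment map for the trivial circle action, so the quotient may be a Cantor set. We will see that the vanishing of the $G$-monodromy obstruction not only makes the strata integrable, but also forces them to exist.

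We say that a Hamiltonian $G$-space is \textbf{non-degenerate} at $m$ if $T_m(G\cdot m)$ meets $\Ker L:=L\cap TM$ trivially. This always holds for Poisson structures, and it holds along $\mu^{-1}(c)$ if $\mu$ is regular at $c$. The connected components of the orbit type sets of $M\red_cG$ will be called its \textbf{pieces}. A piece $N$ with stabilizer $H$ is the quotient of a subset $Z$ of $M_H:=\{m:G_m=H\}$, and it is \textbf{clean} if $\mu|_{M_H}$ cuts out $Z$ cleanly (Definition \ref{defn:clean}). A clean piece has a reduced Dirac structure $L_N$. We attach to it a Lie subalgebroid $B\subset L$ over $Z$ and a bundle of $G$-monodromy groups $\M_N\subset\G(B)$, which may now have positive dimension.

\begin{thm}\label{thm:criterion}
Let $(M,L,G,\mu)$ be a proper Hamiltonian $G$-space which is integrable, and non-degenerate along $\mu^{-1}(c)$. A clean piece $N$ of $M\red_cG$ is integrable if and only if $\M_N\subset\G(B)$ is an embedded Lie subgroupoid.
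\end{thm}

In this case we also obtain the Weinstein groupoid of $N$, as an explicit quotient of $\G(B)$. To state our main result, which assumes no cleanness, set
\[ \Pi_c:=\im\bigl(\pi_1(G_c)\to\pi_1(G)\bigr),\qquad \Mt^c:=\tilde\Psi(\Pi_c\times M)\subset\Mt. \]

\begin{thm}\label{thm:main}
Let $(M,L,G,\mu)$ be a proper Hamiltonian $G$-space which is integrable, and non-degenerate along $\mu^{-1}(c)$. Suppose that $\Mt^c\subset\G(L)$ is embedded over an invariant neighborhood of $\mu^{-1}(c)$, which is automatic if $\Pi_c$ is finite. Then:
\begin{enumerate}[(i)]
\item Every piece of $M\red_cG$ is clean and integrable.
\item If $L$ is Poisson, or more generally if $G_m^0$ acts trivially on $\Ker L_m$ for all $m\in\mu^{-1}(c)$, the pieces stratify $M\red_cG$. That is, they are locally finite, they satisfy the frontier condition, and the quotient is locally the product of a ball in a piece with a cone.
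\end{enumerate}
\end{thm}

For instance, every Hamiltonian quotient of an integrable Poisson manifold by a compact semisimple group is stratified by integrable Poisson manifolds.

The monodromy hypothesis is sharp in two ways. First, for a fixed space, the embedding condition of Brahic and Fernandes characterizes integrability \emph{after stabilization}:

\begin{thm}\label{thm:stable}
For an integrable, everywhere non-degenerate, proper Hamiltonian $G$-space, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Mt\subset\G(L)$ is an embedded Lie subgroupoid.
\item For every symplectic Hamiltonian $G$-space $X$ and every $c$, all pieces of $(M\times X)\red_cG$ are clean and integrable.
\item $(M\times T^*E)\red_0G$ is integrable for some principal $G$-bundle with $1$-connected total space $E$.
\end{enumerate}
\end{thm}

Second, we determine all groups and levels for which reduction is unobstructed:

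\begin{thm}\label{thm:dichotomy}
For a connected Lie group $G$ and $c\in\g^*$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Pi_c$ is finite.
\item All pieces of $M\red_cG$ are clean and integrable, for every integrable proper Hamiltonian $G$-space which is non-degenerate along $\mu^{-1}(c)$.
\item $M\red_cG$ is integrable, for every proper and free Hamiltonian action on an integrable Poisson manifold.
\item The orbit type sets of $M\red_cG$ are manifolds, for every proper Hamiltonian action on an integrable Poisson manifold.
\end{enumerate}
\end{thm}

For compact $G$ condition (a) says that $G$ is semisimple. For $G=\mathrm{SL}_2(\Rr)$ it holds at the hyperbolic levels, although $\pi_1(G)=\Zz$.

The closest earlier work, besides \cite{BF1}, is the following. \'Alvarez \cite{Al} characterizes the integrability of the base of a surjective submersion in terms of integrations of the pullback structure. The free case of Theorem \ref{thm:criterion} is a variant of his result, and our proof uses the two-sided quotient construction of \cite{BF1,Al}. An embedding condition similar to that of Theorem \ref{thm:stable} appears in the integration of coupling Dirac structures \cite{BF2}. The stratification of the full orbit space $M/G$ and its integration are studied by Fernandes, Ortega and Ratiu \cite{FOR} for Poisson manifolds; for the singular reduction of Dirac structures to $M/G$, see \cite{JRS}. These results do not decide the smoothness or the integrability of a level set inside a stratum. Normal forms for moment maps on Poisson manifolds are given by Frejlich and M\u{a}rcu\c{t} \cite{FM2} for locally free actions. To our knowledge, the non-free case of Theorem \ref{thm:criterion} and Theorems \ref{thm:main}--\ref{thm:dichotomy} are new.

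Table \ref{table} collects the results, for integrable and non-degenerate spaces.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|p{3.3cm}|p{3.2cm}|p{4.6cm}|}
\hline
\emph{Data} & \emph{Condition} & \emph{Conclusion}\\
\hline\hline
a clean piece $N$ & $\M_N$ embedded & $\Leftrightarrow$ $N$ is integrable\\
\hline
a level $\mu^{-1}(c)$ & $\Mt^c$ embedded near the level & $\Rightarrow$ all pieces are clean and integrable\\
\hline
a space $(M,L,G,\mu)$ & $\Mt$ embedded & $\Leftrightarrow$ the same holds for all $(M\times X)\red_cG$\\
\hline
a pair $(G,c)$ & $\Pi_c$ finite & $\Leftrightarrow$ the same holds for all $M\red_cG$\\
\hline
\end{tabular}
\medskip
\caption{The four results}\label{table}
\end{table}

Section \ref{sec:reduction} constructs the Dirac structure on a clean piece and gives a normal form for the moment map. Section \ref{sec:clean} proves Theorem \ref{thm:criterion} and contains the counterexample mentioned above. Section \ref{sec:singular} proves the other three theorems, and ends with examples showing that the remaining hypotheses cannot be dropped.

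\section{Dirac Structures and Singular Reduction}\label{sec:reduction}

\subsection{Hamiltonian actions}
Our sign conventions, and the numbering of the results we quote from \cite{BF1}, are those of the arXiv version of that paper. We write $\sharp:L\to TM$ for the anchor, $(S,\omega_S)$ for a presymplectic leaf, $\phi^*L$ for a pullback and $e^\beta L$ for the gauge transform by a closed $2$-form $\beta$. The kernel of $\omega_S$ is $\Ker L$, and $L$ is Poisson when $\Ker L=0$. Lie algebras carry the bracket of right invariant vector fields.

For a Hamiltonian $G$-space, $\psi:\g\ltimes M\to L$ is an equivariant Lie algebroid morphism, and
\begin{equation}\label{eq:inner:inf}
[\psi(\xi),a]=\mathcal L_{\xi_M}a,\quad \forall a\in\Gamma(L).
\end{equation}
On each leaf we have $i_{\xi_M}\omega_S=\d\mu_\xi|_{TS}$. Hence, non-degeneracy at $m$ is equivalent to
\begin{equation}\label{eq:nondeg}
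\d_m\mu_\xi|_{T_mS}=0\iff\xi\in\g_m,
\end{equation}
while regularity means non-degeneracy together with $\g_m=0$. We use freely the basic facts about proper actions, for which we refer to \cite{DK}.

\subsection{Clean pieces}\label{sub:pieces}
Fix $c\in\g^*$. The stabilizer $H$ of a point of $\mu^{-1}(c)$ is a compact subgroup of $G_c$. Let $W$ be the quotient by $H$ of the normalizer of $H$ in $G_c$. It acts properly and freely on $M_H$. The \textbf{orbit type set} of $H$, formed by the points of $M\red_cG$ with stabilizer conjugate to $H$ in $G_c$, is homeomorphic to $(\mu^{-1}(c)\cap M_H)/W$.

By the slice theorem, nearby stabilizers are conjugate to subgroups of $H$. So the pieces are also the connected components of the sets where the stabilizer has a given dimension and a given number of components.

\begin{defn}\label{defn:clean}
Let $N$ be a piece with stabilizer $H$, and let $Z$ be its preimage in $\mu^{-1}(c)\cap M_H$. We call $N$ \textbf{clean} if $Z$ is open in $\mu^{-1}(c)\cap M_H$ and is a submanifold of $M_H$ with
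\[ T_zZ=\Ker\d_z\mu\cap T_zM_H,\quad\forall z\in Z. \]
\end{defn}

For a clean piece, $q:Z\to N$ is a principal $W$-bundle. We write $i:Z\to M$ for the inclusion, $C$ for the identity component of the centralizer of $H$ in $G_c$, and $D:=C\cap H$. The group $D$ is compact and central in $C$, and the Lie algebras are
\[ \cc=(\g_c)^H,\qquad \dd=\hh^H=\g^H\cap\hh. \]
Since $W$ has Lie algebra $(\g_c/\hh)^H=\cc/\dd$, we have $W^0=C/D$.

Averaging over $H$ shows that $T_zM_H=(T_zM)^H$, that an $H$-invariant covector is determined by its restriction to this space, and that $\mu|_{M_H}$ takes values in $(\g^*)^H=(\g^H)^*$. It follows that, for $y\in M_H$,
\begin{equation}\label{eq:rank}
\rank\d_y(\mu|_{M_H})=\dim\g^H-\dim\{\xi\in\g^H:\d_y\mu_\xi=0\}.
\end{equation}
It also follows that, for a clean piece, the $H$-invariant covectors which annihilate $T_zZ$ are the $\d_z\mu_\xi$ with $\xi\in\g^H$.

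\begin{prop}\label{prop:piece}
Let $N$ be a clean piece, and assume non-degeneracy along $Z$. Then:
\begin{enumerate}[(i)]
\item $B:=\{a\in (L|_Z)^H:\sharp a\in TZ\}$ is a Lie subalgebroid of $L$, on which $W$ acts by automorphisms.
\item There is a unique Dirac structure $L_N$ on $N$ with $q^*L_N=i^*L$. It is Poisson if $L$ is Poisson.
\item There is a $W$-invariant, fiberwise surjective, Lie algebroid morphism $p:B\to L_N$ over $q$ with kernel $\psi(\cc\times Z)$. Moreover, $\psi$ has constant rank on $\cc\times Z$ and on $\dd\times Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The fiber $B_z$ is the kernel of $\d\mu\circ\sharp:L_z^H\to(\g^H)^*$. By averaging, an element $\xi\in\g^H$ annihilates the image of this map if and only if $\d_z\mu_\xi$ vanishes on $\sharp L_z=T_zS$. By \eqref{eq:nondeg}, this means that $\xi\in\dd$. Hence $B$ has constant rank. Its sections extend locally to $H$-invariant sections of $L$ whose anchors are tangent to $Z$, and such sections are closed under the bracket. The normalizer of $H$ in $G_c$ preserves $B$, and $H$ acts trivially on it. This proves (i).

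Consider the map $B\to TZ\oplus T^*Z$, $(u,\alpha)\mapsto(u,\alpha|_{TZ})$. Averaging an element $(u,\alpha)\in L_z$ with $u\in T_zZ$ changes neither $u$ nor $\alpha|_{TZ}$, so the image is $i^*L$. The fibers of $i^*L$ all have dimension $\dim Z$. Therefore $i^*L$ is smooth, hence a Dirac structure, and $B\to i^*L$ is a Lie algebroid morphism of constant rank. An element of its kernel has the form $(0,\d_z\mu_\xi)\in L$ with $\xi\in\g^H$. Then $\d_z\mu_\xi$ vanishes on $T_zS$, so $\xi\in\dd$. The kernel is thus $\psi(\dd\times Z)$.

For $\xi\in\cc$, the section $\psi(\xi)|_Z$ lies in $B$ and is mapped to $(\xi_Z,0)$. So $i^*L$ is $W$-invariant and contains $\Ker\d q$, which means that it is the pullback of a unique Dirac structure $L_N$. The composition $p:B\to q^*L_N\to L_N$ has the properties in (iii).

Finally, let $L$ be Poisson and $(u,0)\in i^*L$. Then $(u,\d_z\mu_\xi)\in L$ for some $\xi\in\g^H$, so $u=\xi_M(z)$. Since $\d\mu(u)=0$, we have $\xi\in\g_c$, and $u$ is vertical. Hence $\Ker L_N=0$.
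\end{proof}

\subsection{A normal form for the moment map}
We shall need the equivariant splitting theorem \cite[Theorem 2]{FM1}: around a fixed point $m$ of a compact group of Poisson diffeomorphisms, a Poisson manifold is equivariantly isomorphic to a product $T_mS\times\nu$ of linear representations, where $T_mS$ has its constant symplectic structure and $\nu$ has a Poisson structure vanishing at $0$. It leads to the following version of the Marle--Guillemin--Sternberg form of the moment map.

\begin{prop}\label{prop:normal}
Suppose that a proper Hamiltonian $G$-space is non-degenerate at $m\in\mu^{-1}(0)$, and let $H=G_m$. Assume that $\kk:=\{\xi\in\g:\d_m\mu_\xi=0\}$ is the Lie algebra of a compact connected subgroup $K\subset H$, and that:
\begin{enumerate}[(a)]
\item $K$ acts trivially on $\Ker L_m$;
\item $\d_y\mu_\xi=0$ for all $\xi\in\kk$ and all $y\in M^K$ near $m$.
\end{enumerate}
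Fix an $H$-invariant splitting $\g^*=\kk^0\oplus\kk^*$. Then there are a symplectic representation $V$ of $H$ with $V^K=0$, a representation $F$ of $H$, and an equivariant identification of a neighborhood of $G\cdot m$ with a neighborhood of the zero section in $G\times_H(\kk^0\times V\times F)$, such that
\[ \mu[g,\lambda,v,f]=\Ad^*_g(\lambda+Q(v)), \]
where $Q:V\to\kk^*$ is the quadratic moment map of $K$.
\end{prop}

\begin{proof}
Since $K$ is normal in $H$, the decomposition $T_mM=\sT_0\oplus\sT_1$ into the $K$-fixed subspace and its $K$-invariant complement is $H$-invariant. Write $\mu_\kk$ for the $\kk^*$-component of $\mu$. We claim that $\sT_1$ is a symplectic subspace of $T_mS$, and that near $m$
\begin{equation}\label{eq:quadratic}
\mu_\kk=Q_1\circ\sigma,
\end{equation}
where $Q_1:\sT_1\to\kk^*$ is the quadratic moment map and $\sigma$ is an $H$-equivariant map to $\sT_1$, with $\sigma(m)=0$ and $\d_m\sigma$ the projection. The proof of the claim uses only the action of $H$ and the map $\mu_\kk$.

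Suppose first that $L$ is Poisson, and split $M$ near $m$ as $T_mS\times\nu$. For $\xi\in\kk$, subtract from $\mu_\xi$ the quadratic Hamiltonian of $\xi$ on $T_mS$. The difference $f_\xi$ has a Hamiltonian vector field tangent to $\nu$, so it is a function on $\nu$. This vector field is linear, since it generates the action of $\xi$ on $\nu$. It also vanishes to second order at $0$, since both $\d f_\xi$ and the Poisson structure of $\nu$ vanish there. Hence it is zero, and $K$ acts trivially on $\nu$. Now (b) gives $\d f_\xi=0$, so $f_\xi=0$. The claim follows, with $\sigma$ the linear projection.

In general, we thicken $M$ to a Poisson manifold, as in the construction of coisotropic embeddings \cite{CZ}. Let $R=\Ker L_m$, and choose an $H$-equivariant map $x:O\to R$ on a neighborhood of $m$, with $x(m)=0$ and $\d_mx|_R=\mathrm{id}$. On $O\times R^*$, with $\eta$ the second projection, consider
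\[ L'=e^\beta\pr^*L,\qquad\beta=\langle\d\eta\wedge\d x\rangle. \]
The form $\omega_S$ is non-degenerate on $T_mS\cap\Ker\d_mx$, and $\beta$ pairs $R$ with $R^*$, so $L'$ is Poisson near $(m,0)$. By (a), the functions $x$ and $\eta$ are $K$-invariant. Hence $\mu_\kk\circ\pr$ is a moment map for $K$ on $L'$, it still satisfies (b), the space $\sT_1$ is unchanged, and $\beta$ vanishes on $\sT_1$. The claim for $L'$, restricted to $O\times\{0\}$, gives the claim for $L$.

Complete $\sigma$ to an $H$-equivariant chart with values in $\sT_0\oplus\sT_1$ and with differential the identity. Write $T_m(G\cdot m)=A_0\oplus A_1$ accordingly. As $\mu(m)=0$, this space is isotropic and lies in $\Ker\d_m\mu$. Choose an $H$-invariant decomposition
\[ \sT_1=A_1\oplus A_1'\oplus V, \]
where $A_1'$ is isotropic and dual to $A_1$, and $V$ is the symplectic orthogonal of $A_1\oplus A_1'$. Then $Q_1(a'+v)=Q(v)$ for $a'\in A_1'$ and $v\in V$. Since $A_0$ is $\omega_S$-orthogonal to $\sT_1$, the moment map condition gives $\Ker\d_m\mu\cap\sT_1=A_1\oplus V$. Choose also an $H$-invariant decomposition
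\[ \sT_0=A_0\oplus F\oplus F',\qquad\text{with }\ \Ker\d_m\mu\cap\sT_0=A_0\oplus F. \]
Then $\d_m\mu$ maps $A_1'\oplus F'$ isomorphically onto $\im\d_m\mu=\kk^0$.

In our chart, a small ball $\Sigma$ in $A_1'\oplus F'\oplus V\oplus F$ is a slice for the $G$-action. The $\kk^0$-component $\lambda$ of $\mu$ and the linear projections $v$ and $f$ onto $V$ and $F$ are $H$-equivariant coordinates on $\Sigma$. By \eqref{eq:quadratic} we have $\mu|_\Sigma=\lambda+Q(v)$, and the slice theorem finishes the proof.
\end{proof}

\section{Integrability of Clean Pieces}\label{sec:clean}

\subsection{Groupoids}
The space of arrows of a Lie groupoid need not be Hausdorff, although its base and source fibers are. Embedded subgroupoids need not be closed. For an integrable Lie algebroid $A$, we denote by $\G(A)$ its source $1$-connected integration. A morphism from $A$ to the Lie algebroid of a Lie groupoid integrates to $\G(A)$, and every Lie subalgebroid of $A$, over any submanifold, is integrable \cite{MM}.

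For the examples we use the criterion of Crainic and Fernandes \cite{CF1}: $A$ is integrable if and only if no sequence of non-zero elements of its monodromy groups $\NN_m\subset A_m$ converges to a zero vector. The group $\NN_m$ vanishes if $\pi_2$ of the leaf through $m$ does. For a regular Poisson manifold, it consists of the transverse derivatives of the symplectic areas of spheres in that leaf \cite{CF2}.

We also need two standard ways of taking quotients of a Lie groupoid $\G\tto Z$ with Lie algebroid $A$:
\begin{enumerate}
\item[(Q1)] If a Lie group $W$ acts on $\G$ by automorphisms, properly and freely on $Z$, then $\G/W\tto Z/W$ is a Lie groupoid with Lie algebroid $A/W$ and the same source fibers.
\item[(Q2)] If $\K\subset\G$ is an embedded normal Lie subgroupoid over $Z$, contained in the isotropy groups, then $\G/\K$ is a Lie groupoid with Lie algebroid $A/A(\K)$.
\end{enumerate}
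For (Q2), the equivalence relation is the preimage of $\K$ under the submersion $(x,x')\mapsto x'x^{-1}$, so Godement's criterion \cite{Se} applies. The source fibers of the quotient are Hausdorff because an embedded subgroup of an isotropy group is closed.

\begin{lem}\label{lem:embedded}
Let a second countable Lie group $\Gamma$ act on $Z$, and let $\Phi:\Gamma\ltimes Z\to\G$ be a morphism over the identity whose Lie algebroid morphism has constant rank $r$. Then $\Phi$ has constant rank $\dim Z+r$, and its image is an embedded Lie subgroupoid if and only if:
\begin{enumerate}
\item[(E)] every sequence $x_n\in\im\Phi$ converging to a unit can be written as $x_n=\Phi(g_n,\s(x_n))$ with $g_n\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank is computed from $\s\circ\Phi=\pr_Z$ and $\Phi(g'g,z)=\Phi(g',gz)\Phi(g,z)$. If the image is embedded, $\Phi$ is a surjection of constant rank onto it, hence a submersion, and a local section through $(1,z)$ gives (E).

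Conversely, $\Phi$ maps a suitable neighborhood $O$ of $(1,z)$ onto a submanifold, and (E) says that $\Phi(O)$ contains a neighborhood of $1_z$ in $\im\Phi$. So the image is a submanifold near the units. Left multiplication by the bisection $\Phi(g,\cdot)$ preserves the image and takes $1_z$ to $\Phi(g,z)$, so it is a submanifold everywhere. The source map restricts to a submersion since $\s\circ\Phi=\pr_Z$.
\end{proof}

When $\Gamma$ is discrete, (E) says that a sequence in the image which converges to a unit eventually consists of units.

\subsection{The $G$-monodromy of a piece}
Let $N$ be a clean piece as in Proposition \ref{prop:piece}, and suppose that $B$ is integrable. This is the case whenever $L$ is. The action of $W$ on $B$ integrates to an action on $\G(B)$. Let $\tilde C$ be the universal cover of $C$ and $\tilde D\subset\tilde C$ the preimage of $D$, so that $\tilde C/\tilde D=W^0$. The morphism $\psi:\cc\ltimes Z\to B$ integrates to
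\[ \Psi_B:\tilde C\ltimes Z\to\G(B), \]
which is equivariant for the action of $W$ on $\tilde C$ induced by conjugation.

\begin{defn}
The \textbf{$G$-monodromy} of the piece $N$ is the bundle of groups $\M_N:=\Psi_B(\tilde D\times Z)\subset\G(B)$.
\end{defn}

As in \cite[Proposition 4.2]{BF1}, the action of $\tilde C$ on $\G(B)$, through $W$, is inner:
\begin{equation}\label{eq:inner}
g\cdot x=\Psi_B(g,\t(x))\;x\;\Psi_B(g,\s(x))^{-1}.
\end{equation}
Indeed, both sides are actions of a connected group by automorphisms of a source connected groupoid, and by \eqref{eq:inner:inf} they induce the same action on $B$. When $L$ is integrable, the same formula holds for $\tilde\Psi$ and the action of $\tilde G$ on $\G(L)$.

\subsection{The integration of a clean piece}
Theorem \ref{thm:criterion} is contained in the following statement.

\begin{thm}\label{thm:clean}
Let $N$ be a clean piece, assume non-degeneracy along $Z$, and suppose that $B$ is integrable. Then $L_N$ is integrable if and only if $\M_N\subset\G(B)$ is an embedded Lie subgroupoid. In this case,
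\[ \G(L_N)=\G(B)/(\tilde C\rtimes W), \]
where $g\in\tilde C$ acts by $x\mapsto\Psi_B(g,\t(x))\,x$.
\end{thm}

\begin{proof}
Let $\K:=\Psi_B(\tilde C\times Z)$. By Proposition \ref{prop:piece}(iii), Lemma \ref{lem:embedded} applies to both $\K$ and $\M_N$. We first show that one is embedded if and only if the other is.

Assume (E) for $\M_N$, and let $x_n=\Psi_B(g_n,z_n)\to1_z$. Both $z_n$ and $g_nz_n$ converge to $z$. Since $W$ acts properly and freely, the image of $g_n$ in $\tilde C/\tilde D$ converges to $1$. So $g_n=u_nd_n$ with $u_n\to1$ and $d_n\in\tilde D$. Then
\[ \Psi_B(d_n,z_n)=\Psi_B(u_n,z_n)^{-1}x_n\longrightarrow1_z, \]
so we may replace $d_n$ by a sequence converging to $1$. This is (E) for $\K$. Conversely, if an element $\Psi_B(g_n,z_n)$ lies in $\M_N$, then $g_n$ fixes $z_n$ and so belongs to $\tilde D$. Hence (E) for $\K$ implies (E) for $\M_N$.

Suppose now that $L_N$ is integrable. Then $p$ integrates to $P:\G(B)\to\G(L_N)$, which is a submersion because $p$ is fiberwise surjective and covers a submersion. The preimage $\Ker P$ of the units is therefore an embedded submanifold of dimension $\dim Z+\rank\Ker p$. Since $p\circ\psi=0$ and $\tilde C$ is connected, $\Psi_B$ takes values in $\Ker P$, and its rank equals the dimension of $\Ker P$. So $\K$ is open in $\Ker P$, and it is embedded.

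Conversely, suppose that $\K$ is embedded. By (Q1), $\bar\G:=\G(B)/W\tto N$ is a source $1$-connected integration of $B/W$. The subgroupoid $\K$ is $W$-invariant, so $\bar\K:=\K/W$ is embedded in $\bar\G$. It lies in the isotropy groups, since $\tilde C$ acts on $Z$ through $W$. It is normal by \eqref{eq:inner}, since $x$ and $g\cdot x$ have the same class in $\bar\G$. Its Lie algebroid is $(\Ker p)/W$. By (Q2), $\bar\G/\bar\K$ is a Lie groupoid integrating $L_N$.

Each source fiber of $\bar\G/\bar\K$ is the base of a principal bundle with $1$-connected total space, whose structure group is a fiber of $\bar\K$. That group is connected, being a continuous image of $\tilde C$. Hence the source fibers are $1$-connected, and $\bar\G/\bar\K=\G(L_N)$.
\end{proof}

\begin{rem}
Let $L$ be integrable, and let $\iota:\G(B)\to\G(L)$ be the immersion integrating $B\subset L$. The presymplectic forms of $\G(L_N)$ and $\G(L)$ are related by $P^*\Omega_N=\iota^*\Omega$. Indeed, both sides are closed multiplicative forms with the same infinitesimal counterpart $(u,\alpha)\mapsto\alpha|_{TZ}$, so they agree by \cite{BCWZ}.
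\end{rem}

\subsection{Free actions}
If the action is free and $\mu$ is regular at $c$, all pieces are clean, $\tilde D=\pi_1(G_c)$ and $B\simeq i^*L=q^*L_N$. The pullback of an integrable Lie algebroid along a submersion is integrable, so we obtain a criterion which assumes nothing about the integrability of $L$ (compare \cite[Theorem 1.1]{Al}).

\begin{cor}\label{cor:free}
Suppose that the action is proper and free and that $\mu$ is regular at $c$. Let $L_c$ be the pullback of $L$ to $\mu^{-1}(c)$. Then $M\red_cG$ is integrable if and only if $L_c$ is integrable and the image of $\pi_1(G_c)\times\mu^{-1}(c)$ in $\G(L_c)$ is embedded.
\end{cor}

Since $\iota$ is injective near each unit, (E) in $\G(L)$ implies (E) in $\G(L_0)$, and we recover Theorem \ref{thm:BF}. The converse implication holds if $\iota$ is an embedding, which is the situation considered in \cite[Remark 4.8]{BF1}. In general it fails, as a modification of the Hopf fibration example of \cite{BF1} shows.

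\begin{ex}\label{ex:counter}
Give $(\Cc^2\setminus0)\times\Rr$ the product of the standard symplectic structure and the zero Poisson structure. Let $\Ss^1$ act by scalar multiplication on $\Cc^2$, with moment map
\[ \mu(z,r)=\tfrac12|z|^2-(1+r^2). \]
Let $M$ be the complement of the closed invariant set $\{z_1=0,\ \mu=0\}$. The action on $M$ is proper and free, and $\mu$ is regular. Each leaf of $M$ is the complement of a point and a circle in $\Rr^4$, so it is simply connected. Hence $\G(L)$ is the restriction to $M$ of the product of the pair groupoid of $\Cc^2$ with $T^*\Rr$, and
\[ \Mt|_{\mu^{-1}(0)}=\{(z,z,4\pi k r\,\d r):(z,r)\in\mu^{-1}(0),\ k\in\Zz\}. \]
This violates (E) at $r=0$, so it is not embedded. On the other hand, $(z_2/z_1,r)$ identifies $M\red_0\Ss^1$ with $\Cc\times\Rr$. The leaves $\Cc\times\{r\}$ are contractible, so the quotient is integrable.
\end{ex}

\section{Integrability of Singular Quotients}\label{sec:singular}

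\subsection{Compact groups in a Lie groupoid}
The link between integrability and smoothness is the following rigidity property. It rests on the classical fact that Lie groups have no small subgroups.

\begin{lem}\label{lem:rigid}
Let a compact Lie group $K$ act on $M$, and let $\Phi:K\ltimes M\to\G$ be a morphism of Lie groupoids over $M$. Let $y_n\to y$ be a convergent sequence of fixed points, and write $\Phi_n:=\Phi(\cdot,y_n)$ and $\Phi_\infty:=\Phi(\cdot,y)$.
\begin{enumerate}[(i)]
\item $\Ker\Phi_\infty\subset\Ker\Phi_n$ for all large $n$.
\item If $\Phi_n(k_n)\to1_y$, then $\Phi_n(k_n)=\Phi_n(k_n')$ for some $k_n'\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $1_y$, choose coordinates $x\mapsto(\s(x),v(x))$ in which the units are given by $v=0$. For composable arrows, $v(xx')$ is a smooth function of $\s(x')$, $v(x)$ and $v(x')$, and the unit laws give
\[ v(xx')=v(x)+v(x')+O(|v(x)|\,|v(x')|). \]
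So $|v(x^2)|\geq\frac32|v(x)|$ for all isotropy elements $x$ in a small bounded neighborhood $\UU$ of $1_y$. Hence $\UU$ contains no non-trivial subgroup of any isotropy group.

Consider the subgroup $K':=\{k\in K:\Phi_n(k)\to1_y\}$. We claim that
\begin{equation}\label{eq:rigid}
K'\subset\Ker\Phi_n\quad\text{for all large }n.
\end{equation}
Take a neighborhood $\UU'$ of $1_y$ with $\UU'\UU'\subset\UU$, and a neighborhood $O$ of $1\in K$ with $\Phi_n(O)\subset\UU'$ for large $n$. As $K$ is compact, $K'$ is covered by finitely many translates $Ok_j$ with $k_j\in K'$. For large $n$ all $\Phi_n(k_j)$ lie in $\UU'$. Then the group $\Phi_n(K')$ lies in $\UU$, so it is trivial. This proves \eqref{eq:rigid}, and (i) follows since $\Ker\Phi_\infty\subset K'$.

For (ii), let $k_n'$ be a point of the coset $k_n\Ker\Phi_n$ closest to $1$. If $k_n'$ does not converge to $1$, pass to a subsequence with $k_n'\to k\neq1$. Then
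\[ \Phi_n(k)=\Phi_n(kk_n'^{-1})\,\Phi_n(k_n')\longrightarrow1_y. \]
By \eqref{eq:rigid} for this subsequence, $k\in\Ker\Phi_n$ for large $n$. So $k_n'k^{-1}$ lies in the same coset and converges to $1$, contradicting the choice of $k_n'$.
\end{proof}

\subsection{Smoothness and integrability of the pieces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Pi_c$ is finite, Lemma \ref{lem:rigid}(ii) with $K=\Pi_c$ gives condition (E) for $\Mt^c$, which is therefore embedded.

In general, let $U$ be an invariant open neighborhood of $\mu^{-1}(c)$ over which $\Mt^c$ is embedded. The action of $\tilde G$ on $\G(L)$ is inner and $\pi_1(G)$ acts trivially, so $\Mt^c$ is normal. By (Q2), the quotient $\G:=\G(L)|_U/\Mt^c|_U$ integrates $L|_U$ (compare \cite[Proposition 4.4]{BF1}). The connected subgroup of $\tilde G$ with Lie algebra $\g_c$ covers $G_c^0$ with kernel $\Pi_c$. Hence $\tilde\Psi$ induces a morphism
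\[ \Psi:G_c^0\ltimes U\to\G. \]
Let $K\subset G_c^0$ be a compact subgroup fixing a point $m\in\mu^{-1}(c)$. For $y\in U^K$, the kernel of $\Psi(\cdot,y)|_K$ has Lie algebra $\{\xi\in\operatorname{Lie}K:\d_y\mu_\xi=0\}$. So Lemma \ref{lem:rigid}(i) shows that, for all $y\in M^K$ near $m$,
\begin{equation}\label{eq:persist}
\xi\in\operatorname{Lie}K,\ \ \d_m\mu_\xi=0\quad\Longrightarrow\quad\d_y\mu_\xi=0.
\end{equation}

\emph{Cleanness.} Let $m\in\mu^{-1}(c)$ and $H=G_m$, with $C$ and $D$ as in Section \ref{sub:pieces}. If $\xi\in\g^H$ and $\d_m\mu_\xi=0$, then $\xi\in\dd$ by \eqref{eq:nondeg}. By \eqref{eq:persist} with $K=D$, we get $\d_y\mu_\xi=0$ for all $y\in M_H$ near $m$. Formula \eqref{eq:rank} now shows that the rank of $\mu|_{M_H}$ at $y$ is at most its rank at $m$. By semicontinuity, this rank is constant near $m$. The constant rank theorem implies that every piece is clean.

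\emph{Integrability.} Let $N$ be a piece, and let $\iota:\G(B)\to\G$ integrate $B\subset L$. Then $\iota(\Psi_B(g,z))=\Psi(\bar g,z)$, where $\bar g\in C$ is the image of $g\in\tilde C$. We check (E) for $\M_N$. Suppose that $x_n=\Psi_B(d_n,z_n)\to1_z$, with $d_n\in\tilde D$. By Lemma \ref{lem:rigid}(ii) with $K=D$, we have $\iota(x_n)=\Psi(k_n,z_n)$ for some $k_n\to1$ in $D$. Lift $k_n$ to $d_n'\to1$ in $\tilde D$. The sequences $x_n$ and $\Psi_B(d_n',z_n)$ converge to $1_z$ and have the same image under the immersion $\iota$, so they agree for large $n$. Hence $\M_N$ is embedded, and $N$ is integrable by Theorem \ref{thm:clean}. This proves (i).

\emph{Stratification.} We use the shifting trick. Give the coadjoint orbit $\OO=G/G_c$ the opposite symplectic structure, and let $M^+=M\times\OO$, with moment map $\mu^+(y,\zeta)=\mu(y)-\zeta$. Its zero level is $G\times_{G_c}\mu^{-1}(c)$, so $M^+\red_0G=M\red_cG$, with the same stabilizers.

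Let $m\in\mu^{-1}(c)$ and $H=G_m$, and let $K$ be the identity component of the kernel of $\Psi(\cdot,m)|_{H^0}$. By \eqref{eq:nondeg}, its Lie algebra is $\kk=\{\xi\in\g:\d_m\mu_\xi=0\}$. Since $\kk\subset\g_c$, this is also the set of $\xi$ with $\d\mu^+_\xi=0$ at $(m,c)$. The space $M^+$ is non-degenerate at $(m,c)$, and condition (a) of Proposition \ref{prop:normal} holds by assumption. Condition (b) holds on the factor $M$ by \eqref{eq:persist}, and on the factor $\OO$ because $\OO$ is symplectic. So a neighborhood of $[m]$ in $M\red_cG$ is homeomorphic to a neighborhood of the origin in
\[ (Q^{-1}(0)\times F)/H, \]
and corresponding points have isomorphic stabilizers.

Write $V\oplus F=F^H\oplus Y$, with $Y$ an invariant complement containing $V$. Then $Q^{-1}(0)\times F$ is the product of $F^H$ with the cone over a compact $H$-invariant algebraic subset $\Lambda$ of the unit sphere of $Y$. The stabilizer is constant along $F^H$ and along open rays, and it equals $H$ only on $F^H$. There are finitely many orbit type sets in $\Lambda$, and each is semialgebraic, so it has finitely many components.

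Thus $[m]$ has a neighborhood which is the product of a ball in its piece $N$ with the cone over $\Lambda/H$. The complement of the ball is a finite union of sets of the form $\text{ball}\times(0,\varepsilon)\times\Lambda'$, each contained in a single piece. So the pieces are locally finite. Also, if $[m]$ lies in the closure of a piece $N'$, then so does the whole ball. Hence $\overline{N'}\cap N$ is open and closed in $N$, which is the frontier condition.
\end{proof}

\subsection{Sharpness of the obstructions}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Assume (a). The space $M\times X$ is proper and non-degenerate, and its Weinstein groupoid is the product of $\G(L)$ with the fundamental groupoid of $X$. Take a sequence in its $G$-monodromy which converges to a unit. The first components are eventually units by (a). So are the second components, being loops close to a unit in a fundamental groupoid. Thus (E) holds, and Theorem \ref{thm:main} gives (b).

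To see that (b) implies (c), we only need to exhibit one $E$. Embed a maximal compact subgroup $K_0\subset G$ in some $\mathrm{SU}(n)$, and take $E=G\times_{K_0}\mathrm{SU}(n)$. It fibers over the contractible space $G/K_0$ with fiber $\mathrm{SU}(n)$, so it is $1$-connected, and $G$ acts on it properly and freely.

Assume (c). The action on $M\times T^*E$ is proper and free, with regular moment map. The zero level $Z$ is an affine bundle over $M\times E$, so $\pr:Z\to M$ is a surjective submersion. Here $B$ consists of the pairs $(a,u)\in L\times T(T^*E)$ with $(\sharp a,u)\in TZ$, so it is the pullback Lie algebroid of $L$ along $\pr$. It is integrated by the pullback groupoid $Z\times_M\G(L)\times_MZ$. The source fibers of this groupoid are affine bundles over $\s^{-1}(m)\times E$, so they are $1$-connected, and the groupoid is $\G(B)$. In this description,
\[ \Psi_B(g,z)=\bigl(gz,\tilde\Psi(g,\pr(z)),z\bigr). \]
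By Corollary \ref{cor:free}, condition (E) holds for $\Psi_B(\pi_1(G)\times Z)$. Convergent sequences in $M$ lift to $Z$, so (E) holds for $\Mt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Theorem \ref{thm:main}, (a) implies (b), and (b) clearly implies (c) and (d). Assume that $\Pi_c$ is infinite. We show that (c) and (d) both fail.

The group $\pi_1(G_c)$ is generated by finitely many circle subgroups of a maximal torus of $G_c^0$. So there is a circle $T\subset G_c$ for which $\pi_1(T)\to\pi_1(G)$ is injective. Let $\tau$ be its generator of period $2\pi$. Take a function $f\in C^\infty(\Rr)$ and a symplectic Hamiltonian $T$-space $(X,\phi)$, which will be either a point or $\Cc^2\setminus0$.

On $T^*G=G\times\g^*$, the left action of $G$ has moment map $\Ad^*_g\lambda$, and the right action of $T$ has moment map $-\langle\lambda,\tau\rangle$. Give $\Rr$ the zero Poisson structure, and reduce $T^*G\times X\times\Rr$ by $T$:
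\begin{equation}\label{eq:model}
M:=\{(g,\lambda,x,r):\langle c-\lambda,\tau\rangle+\phi(x)=f(r)\}/T.
\end{equation}
This is a regular Poisson manifold, with a proper Hamiltonian $G$-action and moment map $\Ad_g^*\lambda$. Its leaves are the level sets of $r$, and they are affine bundles over $G\times_TX$. In the exact sequence
\[ 0=\pi_2(G\times X)\to\pi_2(G\times_TX)\to\pi_1(T)\to\pi_1(G\times X) \]
the last map is injective. So the leaves have trivial $\pi_2$, and $M$ is integrable.

Take first $X=\Cc^2\setminus0$ with the scalar action, $\phi(x)=\frac12|x|^2$ and $f(r)=1+r^2$. The $G$-action on $M$ is free, and $M\red_cG$ is a regular Poisson manifold whose leaves are the components of the level sets of $r$. Since $T\subset G_c$, the points $(1,c,x,r)$ with $\phi(x)=f(r)$ define a smooth family of spheres $\phi^{-1}(f(r))/T$ in these leaves, of symplectic area $\pm2\pi(1+r^2)$. So the monodromy groups of $M\red_cG$ contain the elements $4\pi r\,\d r$, which are non-zero for $r\neq0$ and tend to zero with $r$. Hence $M\red_cG$ is not integrable, and (c) fails.

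Now let $X$ be a point, $\phi=0$, and let $f^{-1}(0)$ be a Cantor set containing $0$. With $\OO$ the coadjoint orbit of $c$, we have
\[ M\red_cG=\{(\lambda,r)\in\OO\times\Rr:\langle c-\lambda,\tau\rangle=f(r)\}/T, \]
and the stabilizer of $[\lambda,r]$ is conjugate to $T_\lambda$. The function $\langle\lambda,\tau\rangle$ is locally constant on the fixed point set $\OO^T$, which is its critical manifold. So the orbit type set through $[c,0]$ is locally homeomorphic to $\OO^T\times f^{-1}(0)$. It is not locally connected, and (d) fails.
\end{proof}

\subsection{The remaining hypotheses}
In the second and third examples below, $Y=\Ss^2\times\{(r,s)\in\Rr^2:s>-1\}$ is the Poisson manifold whose leaves are the spheres, with areas $1+r^2+s$. Its monodromy groups are $\Zz(2r\,\d r+\d s)$, so it is integrable. Its Poisson submanifold $Y_0=\{s=0\}$ is not.

\begin{ex}[Integrability]
Take $G=\mathrm{SU}(2)$, $c=0$, $T$ a maximal torus and $X$ a point in \eqref{eq:model}. We obtain a Hamiltonian action on a Poisson manifold with $M\red_0G=f^{-1}(0)$, an arbitrary closed subset of $\Rr$. So the smoothness in Theorem \ref{thm:main} does depend on the integrability of $M$.
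\end{ex}

\begin{ex}[Cleanness]
Let $\Ss^1$ act trivially on $Y$, with moment map $s^2$. The only piece of the quotient at $0$ is $Y_0$, which is smooth but not clean. It is not integrable, although $\psi$ vanishes along it and all its $G$-monodromy groups are trivial. So cleanness cannot be weakened to smoothness in Theorem \ref{thm:criterion}. Nor is it enough, in Theorem \ref{thm:main}, to assume that $\Mt^c$ is embedded over the level set alone.
\end{ex}

\begin{ex}[Non-degeneracy]
Let $G$ be any connected Lie group, $\theta$ its left invariant Maurer--Cartan form, and $0\neq\lambda\in\g^*$. On $M=G\times Y$, let
\[ L=e^\beta\pr^*L_Y,\qquad\beta=-\d\bigl(s\langle\lambda,\theta\rangle\bigr). \]
Pullbacks along submersions and gauge transforms preserve integrability, so $L$ is integrable. Left translation is a proper and free Hamiltonian action, with $\mu=s\Ad_g^*\lambda$. The zero level $G\times Y_0$ is clean, and the reduced Dirac manifold is $Y_0$. So without non-degeneracy, reduction can destroy integrability even when $G$ is simply connected.
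\end{ex}

\begin{ex}[The condition on $\Ker L$]
Let $\Ss^1$ rotate $M=\Cc$, with angular coordinate $\vartheta$, and set
\[ \mu(z)=e^{-1/|z|^2}\sin(1/|z|^2),\qquad\omega=\d\vartheta\wedge\d\mu. \]
Both extend smoothly to the origin, and the graph of $\omega$ defines a Hamiltonian space which is non-degenerate along $\mu^{-1}(0)$. Its Weinstein groupoid is the pair groupoid, so $\Mt$ is trivial. The quotient at $0$ is a convergent sequence together with its limit. The pieces are points, hence clean and integrable, as Theorem \ref{thm:main}(i) requires, but they are not locally finite. So the extra assumption in Theorem \ref{thm:main}(ii) is needed.
\end{ex}

\end{document}
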